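\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,array}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=2.8em,itemsep=3pt,topsep=3pt}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ch}{\chi_{\ell}}
\newcommand{\chp}{\chi_{P}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Van}{Van}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\cP}{\mathsf P}
\newcommand{\cO}{\mathsf O}
\newcommand{\cS}{\mathsf S}
\newcommand{\cZ}{\mathsf Z}
\newcommand{\Nin}{N_{\mathrm{in}}}
\newcommand{\Nout}{N_{\mathrm{out}}}
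\newcommand{\stepname}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}
\title{\bfseries Claw-free perfect graphs are paintable\\ from their local clique numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$f$-paintable} if it can be coloured from lists of sizes $f(v)$ that are revealed one colour at a time. We prove that every claw-free perfect graph is $f$-paintable when $f(v)$ is the size of a largest clique through $v$. This makes the recent theorems that elementary graphs and claw-free perfect graphs are chromatic-choosable both local and on-line at once. With colour-critical subgraphs in place of cliques, the result extends to a class of claw-free graphs containing all those with no odd hole and all those with stability number two. The proof treats cobipartite pieces by the polynomial method and assembles their moves by an auction, which takes the place of Galvin's kernels.
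\end{abstract}

\section{Introduction}\label{sec:intro}

Our graphs are finite, and simple unless they are called multigraphs. Given $f\colon V(G)\to\mathbb Z$, a graph $G$ is \emph{$f$-choosable} if it can be properly coloured from any lists $L(v)$ with $|L(v)|\ge f(v)$ \cite{ERT80,Viz76}. Schauz \cite{Sch09} and Zhu \cite{Zhu09} introduced the following on-line version. Each vertex $v$ starts with $f(v)$ \emph{tokens}. In a round, Lister marks a nonempty set $S$ of uncoloured vertices, Painter gives a new colour to a stable set $I\subseteq S$, and each vertex of $S\setminus I$ loses a token. Painter loses if an uncoloured vertex has no token. If she can always colour the whole graph, then $G$ is \emph{$f$-paintable}, and in that case it is also $f$-choosable. The least constant functions with these properties are the \emph{choice number} $\ch(G)$ and the \emph{paint number} $\chp(G)$, so $\chi(G)\le\ch(G)\le\chp(G)$.

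A graph is \emph{claw-free} if it has no induced $K_{1,3}$. Let $\omega_G(v)$ be the size of a largest clique containing $v$. Our main result is the following.

\begin{theorem}\label{thm:main}
Every claw-free perfect graph $G$ is $f$-paintable for $f(v)=\omega_G(v)$.
\end{theorem}

The proof reaches beyond perfect graphs. A graph is \emph{critical} if deleting any vertex lowers its chromatic number. The \emph{demand} $\kappa_G(v)$ is the largest chromatic number of a critical induced subgraph containing $v$. Critical perfect graphs are complete, so $\kappa_G=\omega_G$ when $G$ is perfect. An \emph{atom} of $G$ is a connected induced subgraph without a clique cutset. Let $\mathcal C$ be the class of claw-free graphs in which every atom is perfect or has stability number at most two.

\begin{theorem}\label{thm:general}
Every $G\in\mathcal C$ is $\kappa_G$-paintable. In particular $\chp(G)=\ch(G)=\chi(G)$.
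\end{theorem}

By Ben Rebea's lemma (see \cite{CS88}), a connected claw-free graph with stability number at least three that contains an odd antihole also contains an induced $C_5$. Claw-free graphs with no odd hole and no odd antihole are perfect \cite{PR76}. So Theorem~\ref{thm:general} gives:

\begin{corollary}
Every claw-free graph $G$ with no induced odd cycle of length at least five is $\kappa_G$-paintable.
\end{corollary}

Gravier and Maffray \cite{GM98} asked whether $\ch(G)=\chi(G)$ for all claw-free graphs. For line graphs of bipartite multigraphs this is Galvin's theorem \cite{Gal95}. In that class, Borodin, Kostochka and Woodall \cite{BKW97} showed that lists of size $\omega_G(v)$ suffice, and Schauz \cite{Sch09} showed that the kernel method works on-line. Gravier, Maffray and Pastor \cite{GMP16} treated claw-free perfect graphs with clique number at most four. Narayanan, Vasudevan and Somasundaram \cite{NVS26} proved $\ch=\omega$ for elementary graphs, and Mishra, Narayanan and Shankar \cite{MNS26} then proved it for all claw-free perfect graphs. Theorem~\ref{thm:main} implies all these bounds.

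We do not settle the question for arbitrary claw-free graphs, where it includes the List Colouring Conjecture. Two natural strengthenings of Theorem~\ref{thm:main} are false. One cannot in general spare a token at even one vertex, as $C_4$ with lists $\{1\},\{1,2\},\{2,3\},\{3,1\}$ shows. Nor can paintability be replaced by the Alon--Tarsi property of Section~\ref{sec:tools}, which fails for the line graph of $K_{3,3}$.

Several ideas come from earlier work. Adding edges to a cobipartite graph until only a matching is missing is the saturation of \cite{NVS26}. Induction with short lists on an attachable clique appears in \cite{MNS26}. That paper also computes a graph polynomial coefficient for cobipartite graphs, which our Lemma~\ref{lem:alpha2} extends, and moves Vandermonde factors across cobipartite pairs, as our Lemma~\ref{lem:transfer} does. Obtaining a nonzero coefficient from an essentially unique colouring goes back to \cite{AMS06}; see also \cite{HWZ12,Sik26}. Lemma~\ref{lem:ranks} is the argument of \cite{BKW97} with a root added, and the auction is modelled on the double-track process of Sun and Yang \cite{SY09}. The main new ingredient is the Response Lemma~\ref{lem:response}. It shows that a cobipartite piece certified by a polynomial responds monotonically to its surroundings, so that it can take part in an argument of Galvin's type.

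\subsection{Overview of the proof}

Call a clique $K$, possibly empty, \emph{attachable} if $N(v)\setminus K$ is a clique for every $v\in K$. Put
\[
f_K(v)=\begin{cases}|K|,&v\in K,\\ \kappa_G(v),&v\notin K.\end{cases}
\]
We show that every $G\in\mathcal C$ is $f_K$-paintable for every attachable $K$. If all atoms have stability number at most two, the polynomial method suffices. Otherwise a maximal atom with larger stability number is attached to the rest of the graph in a very simple way, and a minimal counterexample must equal that atom. By the theorem of Chv\'atal and Sbihi it is then peculiar or elementary. Peculiar graphs also yield to the polynomial method.

An elementary graph is a bipartite arrangement of cliques, called hubs, joined by single vertices and by cobipartite pieces. We rank the places in each hub. A cobipartite piece owns a set of ranks at each of its two hubs, but does not assign them to particular vertices. Instead it maintains a nonzero constant term in a product of determinants. In each round the hubs announce thresholds, and the pieces say which hubs they need. The Response Lemma lets us adjust the thresholds until the requests are compatible.

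\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $\alpha(G)$ for the stability number, and $N(B)$ for the set of vertices outside $B$ with a neighbour in $B$. Disjoint sets are \emph{complete} (\emph{anticomplete}) to each other if all (no) edges between them are present. A graph is \emph{cobipartite} if its vertices split into two cliques, its \emph{sides}, which may be empty. Such graphs are perfect. Vertices also serve as variables, and $\Van(X)$ is the Vandermonde determinant in the variables $X$. Sequences are compared termwise. Table~\ref{tab:notation} lists the recurring symbols.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}>{$}l<{$}p{110mm}@{}}
\toprule
\kappa_G,\ K,\ f_K & demands, an attachable clique, and the associated numbers of tokens\\
G^+ & $G$ with a new vertex $z$ whose neighbourhood is $K$\\
P_G & the graph polynomial\\
J=(X,Y),\ R_J & a cobipartite graph with its sides, and the polynomial of its $X$--$Y$ edges\\
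\rho,\ \sigma & the ranks owned by $J$ at its two hubs\\
D(i,j) & the sides on which $J$ colours a vertex when offered $i$ and $j$ ranks\\
\bottomrule
\end{tabular}
\caption{Recurring notation.}\label{tab:notation}
\end{table}

\section{Main tools}\label{sec:tools}

\subsection{Demands and rigid colourings}

\begin{lemma}\label{lem:demand}
Let $H$ be an induced subgraph of $G$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every class of an optimal colouring of $H$ contains a vertex $v$ with $\kappa_G(v)\ge\chi(H)$.
\item If a clique $W$ is complete to $V(H)$, then $\kappa_G\ge\kappa_H+|W|$ on $V(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A minimal induced subgraph of $H$ with chromatic number $\chi(H)$ is critical and meets every class. The join of a critical graph and a clique is critical.
\end{proof}

The \emph{graph polynomial} $P_G=\prod_{uv\in E(G)}(u-v)$ is defined up to sign. Following \cite{AT92}, we say that $G$ is \emph{$f$-AT} if $P_G$ has a monomial in which each $v$ has exponent less than $f(v)$. Equivalently, $P_G$ is outside the ideal generated by the powers $v^{f(v)}$. The property therefore passes to subgraphs and to larger functions.

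\begin{theorem}[Schauz \cite{Sch10}]\label{thm:schauz}
Every $f$-AT graph is $f$-paintable.
\end{theorem}

\begin{lemma}[Rigidity Lemma]\label{lem:rigid}
Let $c$ be an $L$-colouring of $G$ that uses every colour occurring in a list. Suppose that:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item for any two colours $a,b$, the number of edges between their classes is at most the number $n_{ab}$ of vertices in these classes whose lists contain both $a$ and $b$;
\item every $L$-colouring is $\pi\circ c$ for a permutation $\pi$ of the colours that maps each list onto itself.
\end{enumerate}
Then $G$ is $f$-AT for $f(v)=|L(v)|$.
\end{lemma}
\begin{proof}
Add edges between different classes, parallel ones if necessary, until equality always holds in (R1). The resulting polynomial $P$ is a multiple of $P_G$, and has degree $\sum n_{ab}=\sum_v(|L(v)|-1)$. Regard the colours as independent indeterminates. By the interpolation formula \cite{Sch08}, the coefficient of $\prod_v v^{|L(v)|-1}$ in $P$ is
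\[
\sum_{\varphi}\frac{P(\varphi)}{\prod_v\prod_{b\in L(v)\setminus\{\varphi(v)\}}(\varphi(v)-b)},
\]
where $\varphi$ runs over all choices $\varphi(v)\in L(v)$. Only $L$-colourings contribute. For $\varphi=c$, numerator and denominator both equal $\pm\prod_{\{a,b\}}(a-b)^{n_{ab}}$, so the term is $\pm1$. By (R2), the term of any other $L$-colouring arises from this constant by permuting the indeterminates. All these terms are therefore equal, and the sum is nonzero.
\end{proof}

We apply the lemma three times, in each case to a suitable supergraph.

\begin{lemma}\label{lem:ends}
Let $J=(X,Y)$ be cobipartite, with a maximum clique $C$ of size $w$. Add a clique $N_X$ complete to $X$ and a clique $N_Y$ complete to $Y$, with no further edges, where $|X|+|N_X|\le w$ and $|Y|+|N_Y|\le w$. Let $g$ map $N_X\cup N_Y$ bijectively onto $[h]$, and put $g=w$ on $C$, $g=|X|+|N_X|$ on $X\setminus C$, and $g=|Y|+|N_Y|$ on $Y\setminus C$. Then the resulting graph is $g$-AT.
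\end{lemma}
\begin{proof}
Take a $w$-colouring of $J$. It has $\mu=|X|+|Y|-w$ classes of size two, called \emph{pairs}, together with $w-|X|$ singletons in $Y$ and $w-|Y|$ singletons in $X$. The clique $C$ meets every class. Add the vertices of $N_X$ to distinct singletons in $Y$, and those of $N_Y$ to distinct singletons in $X$. Call these $h$ classes \emph{tied} and the other singletons \emph{free}.

Give the class of $n\in N_X\cup N_Y$ the colour $g(n)$, the pairs the colours $h+1,\dots,h+\mu$, and the free singletons the rest of $[w]$. Use the list $[g(v)]$ on $N_X\cup N_Y\cup C$ and $[h+\mu]$ elsewhere. These lists have size at most $g$, because $h+\mu\le|N_X|+(w-|Y|)+\mu=|N_X|+|X|$, and similarly for $Y$. Add all edges of $J$ between different classes, and join each $n\in N_X\cup N_Y$ to every singleton of $J$ of greater colour.

Two tied classes span three edges, and so do a tied class and a pair. Two pairs span four. A free singleton sends two edges to a tied class or a pair. In each case the number is exactly $n_{ab}$. Two free singletons span one edge, so (R1) holds.

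Any list colouring uses all $w$ colours on $J$, with the original classes. A vertex $n\in N_X$ must then share its colour with a singleton in $Y$ whose original colour is at most $g(n)$. Since $N_X$ is a clique, induction on $g(n)$ shows that this is its own singleton. The same holds for $N_Y$. So the colouring arises by permuting colours. The lists force the permutation to fix $1,\dots,h$ and to preserve $[h+\mu]$, which gives (R2).
\end{proof}

\begin{lemma}\label{lem:alpha2}
If $\alpha(G)\le2$ and $K$ is attachable, then $G$ is $f_K$-AT.
\end{lemma}
\begin{proof}
Let $k=\chi(G)$, and choose a $k$-colouring $c$ with as many singleton classes in $K$ as possible. Divide the colours into four sets. The classes of $\cP$ consist of a vertex of $K$ and its \emph{mate} outside $K$. Those of $\cO$ consist of two vertices outside $K$. Those of $\cS$ and $\cZ$ are the singletons inside and outside $K$, respectively. Each vertex of $K$ is adjacent to exactly one vertex of each $\cO$-class, as $K$ is attachable and $\alpha(G)\le2$.

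\stepname{The demands.}
We use Lemma~\ref{lem:demand}(a) throughout. The $\cZ$-vertices have demand $k$. If we delete the $\cS$-vertices and one further vertex of $K$, then $c$ remains optimal, by its choice. So every mate has demand at least $k-|\cS|$. If we keep only the $\cP$- and $\cO$-classes and delete one vertex, then $c$ remains optimal because $\alpha(G)\le2$. So every $\cO$-vertex has demand at least $|\cP|+|\cO|$. In each $\cO$-class choose a vertex of demand $k$ and call it \emph{high}; the other is \emph{low}.

In the \emph{mixed case}, where $\cS$ and $\cO$ are both nonempty, we make this choice as follows. Fix an $\cS$-vertex $u$, and let the high vertex $x$ of an $\cO$-class be the one adjacent to $u$. Exchanging the colours of $u$ and $x$ makes $x$ a singleton. Hence $x$ has demand $k$, and by optimality it is adjacent to all other $\cS$-vertices too. If $v\in K$ is non-adjacent to some high $\cO$-vertex $x$, we call the mate of $v$ high as well. It has demand $k$, since after the exchange we can move $v$ to the class of $x$.

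\stepname{The supergraph and its lists.}
Add all missing edges between different classes, except those between $K$ and the $\cO$-vertices. Use the list $\cP\cup\cS$ on $K$, the list $\cP\cup\cO$ on low vertices, all $k$ colours on $\cZ$-vertices, and $\cP\cup\cO\cup\cZ$ elsewhere. In the mixed case, make two changes. Add $\cS$ to the lists of all high vertices. For each $s\in\cS$, add a new vertex $s^*$ of colour $s$ with list $\cS\cup\cO\cup\cZ$, adjacent to the high vertices, the $\cZ$-vertices and all vertices with colours in $\cS\setminus\{s\}$. On $V(G)$ the lists have size at most $f_K$.

The numbers of edges between two classes are as follows:
\[
\begin{array}{cccccccccc}
\cP\cP&\cP\cO&\cP\cS&\cP\cZ&\cO\cO&\cO\cS&\cO\cZ&\cS\cZ&\cS\cS&\cZ\cZ\\\hline
4&3&2\ (3)&2&4&2&2&1\ (2)&1\ (4)&1
\end{array}
\]
The bracketed value applies for $\cP\cS$ when the mate is high, and for $\cS\cZ$ and $\cS\cS$ in the mixed case. The first eight entries equal $n_{ab}$. In the last two, all vertices involved count towards $n_{ab}$. So (R1) holds.

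\stepname{Rigidity.}
Let $\varphi$ be a list colouring. The clique $K$ uses all of $\cP\cup\cS$, and each $\cZ$-vertex is adjacent to all other vertices. We claim that no vertex of $G-K$ has a colour in $\cS$. Only the high vertices in the mixed case need attention. Let there be $h$ high mates. The high vertices and the $\cZ$-vertices form a clique of size $|\cO|+|\cZ|+h$, in which only $h$ vertices of $K$ have non-neighbours. This clique therefore uses all of $\cO\cup\cZ$. So the vertices $s^*$ use all of $\cS$, and the claim follows.

On $V(G)$, the colouring $\varphi$ thus has $|\cS|$ singleton classes in $K$, besides the $\cZ$-vertices. As $|V(G)|=2k-|\cS|-|\cZ|$, all its other classes have size two. A mate has only one non-neighbour in $V(G)$, so the $\cP$-classes are retained. Then so are the $\cS$-classes and the $\cO$-classes, and $\varphi=\pi\circ c$ on $V(G)$ with $\pi(\cS)=\cS$. The neighbours of $s^*$ force $\varphi(s^*)=\pi(s)$. The lists on $K$ give $\pi(\cP)=\cP$, and those of the low vertices give $\pi(\cO)=\cO$. This proves (R2).
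\end{proof}

A graph is \emph{peculiar} \cite{CS88} if its vertices split into nine nonempty cliques $A_i,B_i,Q_i$, with indices modulo $3$, as follows. Write $C_i=A_i\cup B_i$ and $C=C_1\cup C_2\cup C_3$. Every non-edge within $C$ joins $A_i$ to $B_{i+1}$ for some $i$, and there is such a non-edge for each $i$. The set $Q_i$ is complete to $C\setminus C_i$ and anticomplete to $C_i\cup Q_{i+1}\cup Q_{i+2}$.

\begin{lemma}\label{lem:peculiar}
A peculiar graph $G$ has no nonempty attachable clique, and it is $\omega_G$-AT.
\end{lemma}
\begin{proof}
Pick $q_i\in Q_i$ and non-adjacent $a_i\in A_i$, $b_{i+1}\in B_{i+1}$. Suppose that $K\ne\varnothing$ is attachable. If a vertex of $K$ is adjacent to both ends of a non-edge, then one end is in $K$. Each vertex of $C_i$ is adjacent to $q_{i+1}$ and $q_{i+2}$, so we may assume that $K$ meets $Q_1$. Then $K$ avoids $C_1\cup Q_2\cup Q_3$ and contains $a_2$ or $b_3$. If $a_2\in K$, the non-edges $a_1b_2$ and $q_3b_3$ give in turn $b_2\in K$ and $b_3\in K$. If $b_3\in K$, the non-edges $a_3b_1$ and $q_2a_2$ give $a_2\in K$. But $a_2$ and $b_3$ are non-adjacent.

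\stepname{A colouring of $G$.}
Colour the cobipartite graph $G[C]$ with $w=\omega(G[C])$ colours. Add as many vertices of $Q_i$ as possible to distinct singleton classes in $C_i$. Let $E_i$ be the rest of $Q_i$, and put $d_i=|E_i|$ and $E=E_1\cup E_2\cup E_3$. The $w$ classes now consist of $p$ pairs and a set $Z$ of singletons.

Let $\Omega_i$ be the union of $Q_i\cup B_{i+1}\cup A_{i+2}$ and a maximum clique of $G[A_{i+1}\cup B_{i+2}]$. These three cliques cover $G$. The colouring is optimal on $A_{i+1}\cup B_{i+2}$, since that set is complete to the rest of $C$. Hence $\Omega_i$ meets every pair and contains $E_i\cup(Z\setminus C_i)$. So $|\Omega_i|\ge p+d_i$. If $d_i>0$, then $Z\cap C_i=\varnothing$ and $|\Omega_i|=w+d_i$.

The cyclic order of the indices plays no further role, so assume $d_1\ge d_2\ge d_3$. Let $\Omega$ be $\Omega_1$ if $d_1>0$, and a maximum clique of $G[C]$ otherwise. It contains $Z\cup E_1$ and one vertex of each pair. Call that vertex \emph{high} and the other \emph{low}. For $j\le d_1$, let $T_j$ consist of the $j$th vertex of each $E_i$ with $d_i\ge j$, and let $t_j$ be its member with the largest $i$. Number the classes in the order
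\[
\text{pairs},\qquad T_1,\dots,T_{d_3},\qquad\text{singletons of }Z,\qquad T_{d_3+1},\dots,T_{d_1}.
\]
Use the list $[p+d_3]$ on $E_3$ and the low vertices, $[w+d_2]$ on $Z\cup E_2$, and $[w+d_1]$ on $E_1$ and the high vertices. These lists have size at most $\omega_G$.

\stepname{The supergraph.}
Each pair has a vertex anticomplete to $Q_i$ for some $i\in\{1,2\}$. Fix such a vertex and such an $i$, and call the vertex \emph{special}. Add all edges between different classes that have an end outside $E$, except those from a special vertex to the first $d_2$ vertices of its set $E_i$. Also join $t_j$ to all of $T_{j'}$ whenever $j<j'$.

A pair sends four edges to another pair and two to a vertex of $Z$. It sends five, three or two edges to $T_j$, according as $|T_j|$ is $3$, $2$ or $1$. These numbers equal $n_{ab}$. A vertex of $Z$ sends one edge to another and $|T_j|$ edges to $T_j$, and $n_{ab}$ is at least as large. For $j<j'$, there are at most $2|T_{j'}|=n_{ab}$ edges between $T_j$ and $T_{j'}$. So (R1) holds.

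Consider any list colouring. The set $Z$ and the non-special vertices of the pairs form a $w$-clique complete to $E$. The other $d_1$ colours therefore all appear on the clique $E_1$, and all appear on the clique $\{t_1,\dots,t_{d_1}\}$. A special vertex is complete to one of these two cliques, so it has the colour of its partner. A vertex of $T_{j'}$ has the colour of some $t_j$ with $j\ge j'$. By downward induction, the $j$th vertex of $E_1$ has the colour of $t_j$. The low vertices, $Z$ and $t_1,\dots,t_{d_2}$ use all of $[w+d_2]$, so the same induction applies to $E_2$. All classes are thus retained. The lists force the permutation of colours to preserve $[p+d_3]$ and $[w+d_2]$, which gives (R2).
\end{proof}

The next lemma glues such certificates together.

\begin{lemma}\label{lem:transfer}
Let $B,X,W$ be disjoint vertex sets of $G$ such that $N(B)\subseteq X\cup W$, the set $W$ is complete to $B$, and all vertices of $X$ have the same closed neighbourhood in $G-B$. Suppose that $G-B$ is $f$-AT with $f$ constant on $X$, and that $G[X\cup B]$ is $g$-AT with $g=|X|$ on $X$. Extend $f$ by $f=g+|W|$ on $B$. Then $G$ is $f$-AT.
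\end{lemma}
\begin{proof}
Let $n=|X|$, and let $\Alt$ denote the signed sum over all permutations of $X$. Every polynomial in the image of $\Alt$ is divisible by $\Van(X)$. Write $P_{G[X\cup B]}=\Van(X)\,T$ and choose one of its monomials with exponents less than $g$. Let $M$ be the part of this monomial in the variables $B$, and let $F(X)$ be the coefficient of $M$ in $T$. For some monomial $m$ in $X$, the polynomial $\Van(X)Fm$ contains $\prod_{x\in X}x^{n-1}$. Hence $Fm$ is homogeneous of degree $\binom n2$, and $\Alt(Fm)=\gamma\Van(X)$ for a constant $\gamma\ne0$.

Put $P=P_{G-B}$. The coefficient of $M\prod_{b\in B}b^{|W|}$ in $P_G$ is $\pm P\widehat F$, where $\widehat F$ is homogeneous in $X\cup W$ and reduces to $F$ when the variables $W$ are set to zero. The other terms of $\widehat Fm$ have $X$-degree less than $\binom n2$, so $\Alt(\widehat Fm)=\gamma\Van(X)$.

Suppose that $P\widehat F$ lies in the ideal $\mathfrak a$ generated by the $v^{f(v)}$ with $v\notin B$. This ideal is symmetric in $X$, and $P$ is alternating in $X$. Multiplying by $m$ and symmetrising gives $P\Van(X)\in\mathfrak a$. Now take a monomial $M_0$ of $P$ outside $\mathfrak a$, and a monomial $m_0$ in $X$ such that each $x\in X$ has exponent $f(x)-1$ in $M_0m_0$. The coefficient of $M_0m_0$ in $P\Alt(m_0)$ is $n!$ times that of $M_0$ in $P$. So a multiple of $P\Van(X)$ lies outside $\mathfrak a$, a contradiction.
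\end{proof}

\subsection{Ranks in a bipartite multigraph}

\begin{lemma}\label{lem:ranks}
Let $H$ be a bipartite multigraph with a root vertex $p_0$. The edges at each vertex $p$ can be given distinct ranks $r_p(e)\in[\deg p]$ so that every edge $e=pq$ satisfies
\[
r_p(e)+r_q(e)-1\le\max\{\deg p,\deg q\},
\]
and so that the left side is at most $\deg p_0$ when $e$ is incident with $p_0$.
\end{lemma}
\begin{proof}
We use induction on the number of edges, ignoring isolated vertices. Let the parts be $A$ and $B$, with $p_0\notin B$. There is a nonempty set $T$ within one part such that $p_0\notin T$ and $|N(T)|\le|T|$: take $B$ if $|B|\ge|A|$, and $A\setminus\{p_0\}$ otherwise. Choose $T$ minimal. Then $|N(T)|=|T|$, and Hall's theorem gives a matching $M$ of $T$ onto $N(T)$.

Rank $H-M$ by induction, and insert each edge of $M$ first at its end in $T$ and last at its other end. For an edge of $M$, the left side is the degree of its end in $N(T)$, which suffices since $p_0\notin T$. For any other edge meeting $T$, the left side and both degrees rise by one. The remaining edges keep their ranks.
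\end{proof}

\subsection{One round on a cobipartite graph}

Let $J=(X,Y)$ be cobipartite, and let $R_J$ be the product of $x-y$ over its edges $xy$ with $x\in X$ and $y\in Y$. For an integer function $g$ and an integer sequence $a$ of length $|X|$, put
\[
\Delta_X(a,g)=\det\bigl(x^{a_l-g(x)}\bigr)_{x\in X,\ 1\le l\le|X|}.
\]
Empty determinants equal $1$, and $\CT$ denotes the constant term.

\begin{definition}\label{def:safe}
A \emph{state} $(J,f,\rho,\sigma)$ consists of $J$, a function $f\colon V(J)\to\mathbb Z$, and integer sequences $\rho,\sigma$ of lengths $|X|,|Y|$. It is \emph{safe} if there are $g\le f$ and strictly increasing integer sequences $a\ge\rho$, $b\ge\sigma$ such that
\[
\CT\bigl(R_J\,\Delta_X(a,g)\,\Delta_Y(b,g)\bigr)\ne0 .
\]
\end{definition}

Lowering $\rho$ or $\sigma$ preserves safety. If a safe state has positive $\rho$ and $\sigma$, then $f\ge1$, since a variable with $g\le0$ would have a positive exponent in every term.

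Let $\rho^{(i)}$ be obtained from $\rho$ by subtracting $1$ from all terms after the $i$th. For $i\ge1$, let $\rho^{[i]}$ be $\rho^{(i)}$ with its $i$th term deleted. Fix $S\subseteq V(J)$, and let $0\le i\le|X|$ and $0\le j\le|Y|$. A set $D$ of sides is \emph{available at $(i,j)$} if some stable set $I\subseteq S$, consisting of one vertex from each side in $D$, makes
\[
(J-I,\ f-\mathbf 1_S,\ \rho',\ \sigma')
\]
safe. Here $\rho'=\rho^{[i]}$ if $X\in D$, which requires $i\ge1$, and $\rho'=\rho^{(i)}$ otherwise. The sequence $\sigma'$ is defined in the same way from $j$. For strictly increasing $\rho$ we have $\rho^{[i+1]}\le\rho^{[i]}$ and $\rho^{(i-1)}\le\rho^{(i)}$, and likewise for $\sigma$. Hence:
\begin{enumerate}[label=\textup{(M)}]
\item $D$ remains available if we raise the index of a side in $D$, or lower the index of a side not in $D$.
\end{enumerate}

\begin{lemma}[Response Lemma]\label{lem:response}
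Let $(J,f,\rho,\sigma)$ be safe, with $\rho,\sigma$ strictly increasing, and let $S\subseteq V(J)$. For each $(i,j)$ one can choose a set $D(i,j)$ available at $(i,j)$ so that, whenever the indices are in range,
\begin{equation}\label{eq:subst}
X\in D(i,j)\Rightarrow X\in D(i,j-1),\qquad Y\in D(i,j)\Rightarrow Y\in D(i-1,j).
\end{equation}
\end{lemma}
\begin{proof}
We may replace $f,\rho,\sigma$ by the witnesses $g,a,b$ of safety. Put $R=R_J$, $\Phi=\Delta_X(\rho,f)$ and $\Psi=\Delta_Y(\sigma,f)$, so that $\gamma=\CT(R\Phi\Psi)\ne0$. The three factors are homogeneous. If $\Phi$ and $\Psi$ have degrees $-d$ and $-d'$, then $R$ has degree $d+d'$. Let $R_e$ be the part of $R$ with $X$-degree $e$.

\stepname{Two functionals on each side.}
Define $\Phi_i=\det\bigl(u_x\,c_l(x)\bigr)_{x,l}$, where
\[
u_x=\begin{cases}x^{1-f(x)}/(x-1),&x\in S,\\ x^{-f(x)},&x\notin S,\end{cases}
\qquad
c_l(x)=\begin{cases}x^{\rho_l},&l\le i,\\ x^{\rho_l}-x^{\rho_l-1},&l>i.\end{cases}
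\]
Let $\CT_0$ and $\CT_\infty$ be the constant terms of the expansions at $0$ and at $\infty$. For a polynomial $F$ in $X$, put
\[
\alpha_i(F)=\CT_0(F\Phi_i),\qquad \beta_i(F)=\sum_{x\in S\cap X}\CT_0\Res_{x=1}(F\Phi_i).
\]
For a rational function of one variable whose only nonzero finite pole is a simple pole at $1$, we have $\CT_\infty=\CT_0+\Res_{1}$. The residue of row $x\in S$ of our matrix consists of $i$ ones followed by zeros. So $\beta_0=0$, and a residue taken in two or more variables vanishes because two rows coincide. Thus $(\alpha_i+\beta_i)(F)=\CT_\infty(F\Phi_i)$. At infinity, $\Phi_i$ is $\Phi$ plus terms of lower degree. Hence, for homogeneous $F$,
\begin{equation}\label{eq:sum}
(\alpha_i+\beta_i)(F)=\begin{cases}0,&\deg F<d,\\ \CT(F\Phi),&\deg F=d.\end{cases}
\end{equation}
Define $\Psi_j,\alpha'_j,\beta'_j$ in the same way on $Y$. Write $\langle\lambda,\lambda'\rangle_e$ for the result of applying $\lambda$ in the variables $X$ and $\lambda'$ in the variables $Y$ to $R_e$. If $e>d$, then $R_e$ has $Y$-degree less than $d'$. So \eqref{eq:sum} and its analogue for $Y$ give
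\begin{equation}\label{eq:total}
\sum_e\langle\alpha_i+\beta_i,\ \alpha'_j+\beta'_j\rangle_e=\gamma .
\end{equation}

\stepname{Nonzero values give available sets.}
We claim the following at every $(i,j)$.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item If $\langle\alpha_i,\alpha'_j\rangle_e$, $\langle\beta_i,\alpha'_j\rangle_e$ or $\langle\alpha_i,\beta'_j\rangle_e$ is nonzero for \emph{some} $e$, then $\varnothing$, $\{X\}$ or $\{Y\}$, respectively, is available.
\item If $\sum_e\langle\beta_i,\beta'_j\rangle_e\ne0$, then $\{X,Y\}$ is available.
\end{enumerate}
At $0$, each $u_x$ is a series in powers $x^{-g}$ with $g\le f(x)-\mathbf 1_S(x)$. By multilinearity, $\Phi_i$ is a linear combination of determinants $\Delta_X(a,g)$ with $a\ge\rho^{(i)}$ and $g\le f-\mathbf 1_S$, finitely many in each degree. In $\Res_{x=1}\Phi_i$, take differences of consecutive columns among the first $i$ and expand along row $x$. The remaining columns are $c_{l+1}-c_l$ for $l<i$ and $c_{l+1}$ for $l\ge i$. So this residue is a similar combination of determinants $\Delta_{X-x}(a,g)$ with $a\ge\rho^{[i]}$. All sequences $a$ that arise are nondecreasing, and hence strictly increasing when the determinant is nonzero.

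Setting $x=1$ turns $R$ into $R_{J-x}$ times a polynomial. Setting $x=y=1$, with $y\in Y$, gives zero if $xy$ is an edge, and $R_{J-x-y}$ times a polynomial otherwise. Each monomial of the extra factor can be absorbed into the determinants by lowering $g$. Thus a nonzero value on the whole of $R$ produces a safe state of the required kind. This proves (A2).

In (A1), one of the two functionals takes no residue, say $\alpha'_j$. Some determinant $\Delta_Y(b,g)$ in the expansion of $\Psi_j$ then gives a nonzero value on $R_e$. Being homogeneous, it gives zero on all other parts of $R$. We may therefore replace $R_e$ by $R$ and conclude as before.

\stepname{Choosing the responses.}
We have $\langle\alpha_0,\alpha'_0\rangle_d=\gamma\ne0$. Choose $(i_0,j_0)$ with $\langle\alpha_{i_0},\alpha'_{j_0}\rangle_d\ne0$ and $i_0+j_0$ as large as possible.

For $i\le i_0$ and $j\le j_0$, put $D(i,j)=\varnothing$. This is available by (A1) and (M).

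For $i>i_0$, maximality and \eqref{eq:sum} give
\[
\langle\beta_i-\beta_{i_0},\alpha'_{j_0}\rangle_d=\langle\alpha_{i_0}-\alpha_i,\alpha'_{j_0}\rangle_d\ne0 .
\]
So $\{X\}$ is available at $(i,j_0)$ or at $(i_0,j_0)$. By (M) we may put $D(i,j)=\{X\}$ for $i>i_0$ and $j\le j_0$. Likewise put $D(i,j)=\{Y\}$ for $i\le i_0$ and $j>j_0$.

For $i>i_0$ and $j>j_0$, let $D(i,j)$ be the first available set among $\{Y\}$, $\{X\}$, $\{X,Y\}$. To see that there is one, suppose that the first two are unavailable. By (A1), for every $e$,
\[
\langle\alpha_i,\alpha'_j\rangle_e=\langle\alpha_i+\beta_i,\alpha'_j\rangle_e=\langle\alpha_i,\alpha'_j+\beta'_j\rangle_e .
\]
The second expression vanishes for $e<d$, the third for $e>d$, and the first for $e=d$ by maximality. So \eqref{eq:total} reduces to $\sum_e\langle\beta_i,\beta'_j\rangle_e=\gamma$, and (A2) applies.

It remains to check \eqref{eq:subst}, which is immediate unless both points lie in this last region. There, $X\in D(i,j)$ exactly when $\{Y\}$ is unavailable, and by (M) this persists when $j$ is lowered. Also, $Y\in D(i,j)$ exactly when $\{Y\}$ is available or $\{X\}$ is unavailable, and by (M) each alternative persists when $i$ is lowered.
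\end{proof}

\section{Main results: claw-free graphs}\label{sec:main}

A graph is \emph{elementary} if it has a $2$-colouring of its edges with no monochromatic induced path on three vertices.

\begin{theorem}[Chv\'atal--Sbihi \cite{CS88}]\label{thm:CS}
A connected claw-free perfect graph with no clique cutset is elementary or peculiar.
\end{theorem}

An edge $xy$ is \emph{flat} if $x$ and $y$ have no common neighbour. \emph{Augmenting} it means replacing $x$ and $y$ by the sides $X$ and $Y$ of a cobipartite graph, with $X$ complete to $N(x)\setminus\{y\}$ and $Y$ complete to $N(y)\setminus\{x\}$.

\begin{theorem}[Maffray--Reed \cite{MR99}]\label{thm:MR}
Every elementary graph arises from the line graph of a bipartite multigraph by augmenting a matching of flat edges.
\end{theorem}

\subsection*{The structure of a frame}

\begin{definition}
A \emph{frame} of $G$ consists of an indexed family of cliques, called \emph{hubs}, each of type A or type B, and a partition of $V(G)$ into \emph{pieces} of two kinds. A \emph{link} is a vertex lying in exactly one hub of each type. An \emph{augment} $(X,Y)$ has two different hubs $p\supseteq X$ and $q\supseteq Y$ of the same type, and each of its vertices lies in just one hub. Every edge of $G$ is required to lie within a hub or within an augment.
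\end{definition}

In particular, hubs of the same type are disjoint.

\begin{lemma}\label{lem:frame}
Let $G$ be a connected elementary graph with no clique cutset and with $\alpha(G)\ge3$. Then $G$ has a frame. If $K\ne\varnothing$ is attachable, then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the frame can be chosen so that $K$ is a hub;
\item every vertex of $K$ has a neighbour outside $K$, and $K$ splits into at least two nonempty parts such that no vertex outside $K$ has neighbours in two of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be the multigraph given by Theorem~\ref{thm:MR}. An augmented flat edge consists of two edges $pc,cq$ of $H$ whose \emph{centre} $c$ has degree two. If $p=q$, they form a component of $H$, which we replace by a path. The flat edges are disjoint, so $p$ and $q$ are not centres. For every vertex of $H$ other than a centre, take as a hub the vertices of $G$ arising from its edges, with the type given by the bipartition. This is a frame.

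No vertex of $G$ is simplicial, because $G$ is not complete and has no clique cutset. So each vertex of a hub has a neighbour outside that hub. Moreover, in any frame, a nonempty augment $(X,Y)$ with hubs $p,q$ has $p\ne X$ and $q\ne Y$. For if $p=X$, then $N(X\cup Y)$ lies in the clique $q\setminus Y$. This forces $V(G)=X\cup q$, contrary to $\alpha(G)\ge3$.

Suppose that $K$ meets both sides of an augment $(X,Y)$ with hubs $p,q$. Then $K\subseteq X\cup Y$, since $p\cap q=\varnothing$. The nonempty set $p\setminus X$ is complete to $X$ and anticomplete to $Y$. As $K$ is attachable, $K\cap X$ is therefore anticomplete to $Y\setminus K$. Similarly $K\cap Y$ is anticomplete to $X\setminus K$. So we may remove $K$ from the augment and make it a new hub of the type opposite to $p$, with its vertices as links.

If $K$ meets both sides of no augment, any two of its vertices share a hub. Then $K$ lies in one hub. Indeed, otherwise a vertex of $K$ lies in two hubs $p,q$, and $K$ has vertices in $p\setminus q$ and in $q\setminus p$, which share no hub.

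We may thus assume that $K$ lies in a hub $p$. Split $p$ into parts: the sides of augments contained in $p$, and the maximal sets of links with a common second hub. A vertex outside $p$ has neighbours in at most one part. There are at least two parts, since $p$ is not a side of an augment and is not contained in another hub. Suppose that $v\in K$ and $v'\in p\setminus K$. A neighbour of $v$ outside $p$ is adjacent to $v'$, since $K$ is attachable, so $v$ and $v'$ lie in the same part. If $K\ne p$, this would leave only one part. Hence $K=p$, and (a) and (b) follow.
\end{proof}

\begin{proposition}\label{prop:frame}
Suppose that $G$ has a frame, and let $K$ be a hub or empty. Then $G$ is $f$-paintable, where $f=|K|$ on $K$ and $f=\omega_G$ elsewhere.
\end{proposition}
\begin{proof}
Coloured vertices are deleted as play proceeds, and $f$ denotes the current numbers of tokens. At each of its two hubs, a piece owns as many positive integers, its \emph{ranks}, as it has vertices in that hub. All ranks at one hub are distinct. Painter maintains two conditions:
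\begin{enumerate}[label=\textup{(B\arabic*)}]
\item every link $v$ with ranks $r,r'$ has $f(v)\ge r+r'-1$;
\item every augment $J$, with its ranks listed increasingly as $\rho$ and $\sigma$, has a safe state $(J,f,\rho,\sigma)$.
\end{enumerate}
These imply that every remaining vertex has a token.

\stepname{The initial ranks.}
Form a bipartite multigraph $H$ whose edges are the vertices of $G$. The hubs are vertices of $H$, and a link joins its two hubs. For each augment $J$, choose a maximum clique $C$ of $J$ and add a vertex $c_J$. A vertex of $C$ joins its hub to $c_J$, and any other vertex of $J$ joins its hub to a new leaf. Apply Lemma~\ref{lem:ranks} with root $K$, taking an isolated root if $K=\varnothing$. The ranks at the hubs satisfy (B1).

Consider an augment $J=(X,Y)$ with $X\subseteq p$. Put $w=|C|$, $d=|p|$ and $\delta=\max\{d-w,0\}$, and let $\tau\colon C\to[w]$ be the ranking at $c_J$. Unless $p=K$ and $d<w$, we have
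\begin{equation}\label{eq:init}
r_p(x)+\tau(x)-1\le w+\delta\le f(x)\quad(x\in X\cap C),\qquad d\le f(x)\quad(x\in X\setminus C).
\end{equation}
In the exceptional case, add $w-d$ to the ranks and the tokens of $X$ for the purpose of this verification, and replace $d$ by $w$. This does not affect safety, and \eqref{eq:init} then holds with $\delta=0$.

Let $O$ be the set of numbers in $[d]$ that are not ranks of $X$. Delete its $\delta$ smallest elements and subtract $\delta$ from the others. This gives a set $O_X$ of $\min\{d,w\}-|X|$ positive integers. Define $O_Y$ in the same way.

Let $t\le w$. Of the $t$ vertices of $C$ with $\tau>w-t$, suppose that $t_X$ lie in $X$ and $t_Y$ in $Y$. By \eqref{eq:init}, the former have ranks at most $t+\delta$. So at most $t-t_X$ elements of $O_X$ lie in $[t]$, and similarly at most $t-t_Y$ elements of $O_Y$ do. The total is at most $t$. The disjoint union of $O_X$ and $O_Y$ has $h\le w$ elements, so they can be numbered $1,\dots,h$ with each element at least its number.

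Apply Lemma~\ref{lem:ends} with $N_X,N_Y$ indexed by $O_X,O_Y$, and with this numbering as $g$. The polynomial $\Van(X\cup N_X)\Van(Y\cup N_Y)R_J$ then has a monomial $\prod v^{e(v)-1}$ with $e\le g$. The coefficient of $\prod_{n\in N_X}n^{e(n)-1}$ in $\Van(X\cup N_X)$ is nonzero, so it equals $\pm\det(x^{a_l-1})$, where $a$ lists $[d-\delta]\setminus e(N_X)$ increasingly. With $b$ defined similarly, we obtain
\[
\CT\bigl(R_J\,\Delta_X(a,e)\,\Delta_Y(b,e)\bigr)\ne0 .
\]
Now $\Delta_X(a,e)=\Delta_X(a+\delta,e+\delta)$, and $e+\delta\le f$ on $X$ by \eqref{eq:init}. The complement of $a+\delta$ in $[d]$ is $[\delta]\cup(e(N_X)+\delta)$, which arises from $O$ by lowering elements. Hence $a+\delta\ge\rho$. The same holds on $Y$, proving (B2).

\stepname{The auction.}
Suppose that Lister marks $S$, and let $m$ be the largest rank in use. Each hub $p$ will have a \emph{threshold} $\theta_p\in\{0,\dots,m\}$. The \emph{index} of a piece at $p$ is the number of its ranks there that are at most $\theta_p$. A link \emph{requests} both its hubs if it lies in $S$ and both its indices are $1$, and otherwise requests nothing. An augment with indices $(i,j)$ requests the hubs of the sides in $D(i,j)$, where $D$ is given by Lemma~\ref{lem:response}. No piece requests a hub at which its index is $0$.

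Start with threshold $m$ at the A-hubs and $0$ at the B-hubs. As long as possible, either lower by one the threshold of an A-hub with at least two requests, or raise by one a threshold less than $m$ at a B-hub with no request. The process stops, since each threshold moves in one direction. The following holds throughout:
\begin{enumerate}[label=\textup{(C)}]
\item every A-hub with threshold less than $m$ has at least one request, and every B-hub has at most one.
\end{enumerate}
Indeed, a step changes the indices of at most one piece, so (C) survives at the hub where the step is made. Consider the other hub of that piece. When an A-threshold falls, a link can only withdraw its request for a B-hub, and by \eqref{eq:subst} an augment keeps any request for its other A-hub. When a B-threshold rises, a link can only add a request for an A-hub, and by \eqref{eq:subst} an augment makes no new request for its other B-hub.

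At the end, every hub has at most one request, and has exactly one if its threshold is less than $m$.

\stepname{The move.}
Painter colours the links that make requests and, in each augment, a set $I$ witnessing the availability of $D(i,j)$. The coloured set is stable, since it is stable within each augment and has at most one vertex in each hub.

At a requested hub $p$, remove the requesting piece's largest rank not exceeding $\theta_p$, and lower all greater ranks at $p$ by one. The ranks remain distinct and positive. At every hub, all ranks above the threshold have dropped. A marked link that was not coloured had such a rank, so (B1) persists. The new rank sequences of an augment are at most the sequences $\rho',\sigma'$ in the definition of availability, so (B2) persists as well.
\end{proof}

\subsection*{Graphs whose atoms have stability number at most two}

Given an attachable clique $K$ of a claw-free graph $G$, let $G^+$ be obtained by adding a vertex $z$ with neighbourhood $K$. Then $G^+$ is claw-free.

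\begin{proposition}\label{prop:small}
Let $G$ be claw-free, with $\alpha\le2$ in every atom, and let $K$ be attachable. Then $G$ is $f_K$-AT.
\end{proposition}
\begin{proof}
We use induction on $|V(G)|$, the case $V(G)=K$ being clear. Choose a minimal nonempty connected set $B\subseteq V(G)\setminus K$ such that $C=N(B)$ is a clique and every vertex of $C$ has a neighbour in $G^+-(B\cup C)$. Such sets exist, as any component of $G-K$ qualifies.

The graph $G[B\cup C]$ is an atom. Otherwise take a minimal clique cutset $Z$ of it. Each vertex of $Z$ has a neighbour in every component of $G[B\cup C]-Z$, and some component $B'$ avoids the clique $C$. Then $B'$ also qualifies, so $B'=B$. But then $Z=C$ and there is only one component, a contradiction.

For $v\in C$, let $\Nin(v)$ be its set of neighbours in $B$, and let $\Nout(v)\ne\varnothing$ be its set of neighbours in $G^+-(B\cup C)$. There is no claw centred at $v$. Hence $\Nin(v)$ is a clique, and for $u\in C$,
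\begin{equation}\label{eq:nested}
\Nout(v)\not\subseteq\Nout(u)\quad\Longrightarrow\quad\Nin(v)\subseteq\Nin(u).
\end{equation}
Let $W$ consist of the vertices of $C$ complete to $B$, and put $X=C\setminus W$. We claim that $\Nout$ is constant on $X$. If not, let $X'$ consist of the vertices of $X$ on which it takes one fixed inclusion-minimal value, and let $B_0=\bigcup_{v\in X\setminus X'}\Nin(v)$. By \eqref{eq:nested}, $B_0\subseteq\Nin(u)\ne B$ for all $u\in X'$. So $W\cup X'\cup B_0$ is a clique separating $B\setminus B_0$ from $X\setminus X'$ in $G[B\cup C]$, which is impossible.

The vertices of $X$ thus have the same closed neighbourhood in $G^+-B$. In particular, the function $f_K$ of the graph $G-B$ is constant on $X$, and by induction $G-B$ is AT for this function. The clique $X$ is attachable in $G[X\cup B]$, which has stability number at most two, so Lemma~\ref{lem:alpha2} applies to it. Lemma~\ref{lem:transfer} combines the two certificates. The resulting function is at most $f_K$ by Lemma~\ref{lem:demand}(b).
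\end{proof}

\section*{The minimal counterexample}

Theorems~\ref{thm:main} and~\ref{thm:general} follow from the case $K=\varnothing$ of the next statement.

\begin{theorem}\label{thm:rooted}
If $G\in\mathcal C$ and $K$ is an attachable clique of $G$, then $G$ is $f_K$-paintable.
\end{theorem}

Suppose otherwise, and fix a counterexample $(G,K)$ with $|V(G)|$ minimum. Note that $\mathcal C$ is closed under taking induced subgraphs. A \emph{split} is a partition $(V_1,V_2)$ of $V(G^+)$, with both parts meeting $V(G)$, whose crossing edges are exactly the pairs between a clique $K_1\subseteq V_1$ and a clique $K_2\subseteq V_2$. If there are no crossing edges, we take both cliques to be empty.

\begin{lemma}\label{lem:split}
There is no split.
\end{lemma}
\begin{proof}
Suppose that there is one, with $z\in V_1$. The clique $K\cap V_1$ is attachable in $G[V_1\setminus\{z\}]$, and $K_2$ is attachable in $G[V_2]$ because $G^+$ is claw-free. By minimality, Painter has winning strategies for these two pairs.

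In each round she follows the first strategy and then the second. If she has just coloured a vertex of $K_1$, she treats $K_2$ as unmarked in the second game. This costs each vertex of $K_2$ at most $|K_1\setminus\{z\}|$ extra tokens in all. So $v\in K_2$ needs as many tokens as the clique $(K_1\setminus\{z\})\cup K_2$ has vertices. If $v\notin K$, it has that many. If $v\in K$, then $z\in K_1$, so this clique lies in $K$ and again $v$ has enough. All other vertices have enough tokens, since $K\cap V_2\subseteq K_2$ and demands do not increase in induced subgraphs. So $G$ is $f_K$-paintable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:rooted}}]
By Proposition~\ref{prop:small} and Theorem~\ref{thm:schauz}, some atom $G[A]$ has stability number at least three. Choose $A$ maximal. As $G\in\mathcal C$, this atom is perfect, so it is elementary or peculiar by Theorem~\ref{thm:CS}.

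Suppose that $A\ne V(G)$. Let $B\ne\{z\}$ be a component of $G^+-A$, and put $C=N(B)\subseteq A$. We first show that $C$ is a clique. Otherwise two non-adjacent vertices of $C$ are the ends of an induced path with interior in $B$. This path avoids the simplicial vertex $z$. Deleting a clique leaves $G[A]$ connected and removes at most two vertices of the path, which are consecutive. Every remaining vertex of the path is therefore still connected to a remaining end. So adding the path to $A$ gives a larger atom, a contradiction.

If $C=\varnothing$, then $B$ and its complement form a split. Otherwise $C$ is a nonempty attachable clique of $G[A]$, since each of its vertices has a neighbour in $B$ and $G^+$ is claw-free. By Lemma~\ref{lem:peculiar}, $G[A]$ is elementary, and Lemma~\ref{lem:frame}(b) divides $C$ into at least two parts. Let $u,v$ lie in different parts. Then $v$ has a neighbour $a\in A\setminus C$ that is not adjacent to $u$. To avoid a claw containing $v$ and $a$, the neighbours of $v$ in $B$ must form a clique and must all be adjacent to $u$. Hence all vertices of $C$ have the same clique as their neighbourhood in $B$. Again $B$ and its complement form a split, contrary to Lemma~\ref{lem:split}.

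Thus $A=V(G)$, the graph $G$ is perfect, and $\kappa_G=\omega_G$. If $G$ is peculiar, then $K=\varnothing$ and $G$ is $f_K$-paintable by Lemma~\ref{lem:peculiar} and Theorem~\ref{thm:schauz}. If $G$ is elementary, it is $f_K$-paintable by Lemma~\ref{lem:frame} and Proposition~\ref{prop:frame}. Either case contradicts the choice of $(G,K)$.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{2pt}

\bibitem{AMS06}
S.~Akbari, V.~S.~Mirrokni and B.~S.~Sadjad,
\emph{A relation between choosability and uniquely list colorability},
J.~Combin.\ Theory Ser.~B 96 (2006), 577--583.

\bibitem{AT92}
N.~Alon and M.~Tarsi,
\emph{Colorings and orientations of graphs},
Combinatorica 12 (1992), 125--134.

\bibitem{BKW97}
O.~V.~Borodin, A.~V.~Kostochka and D.~R.~Woodall,
\emph{List edge and list total colourings of multigraphs},
J.~Combin.\ Theory Ser.~B 71 (1997), 184--204.

\bibitem{CS88}
V.~Chv\'atal and N.~Sbihi,
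\emph{Recognizing claw-free perfect graphs},
J.~Combin.\ Theory Ser.~B 44 (1988), 154--176.

\bibitem{ERT80}
P.~Erd\H{o}s, A.~L.~Rubin and H.~Taylor,
\emph{Choosability in graphs},
Congr.\ Numer.\ 26 (1980), 125--157.

\bibitem{Gal95}
F.~Galvin,
\emph{The list chromatic index of a bipartite multigraph},
J.~Combin.\ Theory Ser.~B 63 (1995), 153--158.

\bibitem{GM98}
S.~Gravier and F.~Maffray,
\emph{Graphs whose choice number is equal to their chromatic number},
J.~Graph Theory 27 (1998), 87--97.

\bibitem{GMP16}
S.~Gravier, F.~Maffray and L.~Pastor,
\emph{On the choosability of claw-free perfect graphs},
Graphs Combin.\ 32 (2016), 2393--2413.

\bibitem{HWZ12}
P.-Y.~Huang, T.-L.~Wong and X.~Zhu,
\emph{Application of polynomial method to on-line list colouring of graphs},
European J.\ Combin.\ 33 (2012), 872--883.

\bibitem{MR99}
F.~Maffray and B.~Reed,
\emph{A description of claw-free perfect graphs},
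J.~Combin.\ Theory Ser.~B 75 (1999), 134--156.

\bibitem{MNS26}
S.~Mishra, N.~Narayanan and U.~Shankar,
\emph{Claw-free perfect graphs are chromatic-choosable},
arXiv:2611.01068, 2026.

\bibitem{NVS26}
N.~Narayanan, N.~K.~Vasudevan and K.~Somasundaram,
\emph{Elementary graphs are chromatic-choosable},
arXiv:2610.16258, 2026.

\bibitem{PR76}
K.~R.~Parthasarathy and G.~Ravindra,
\emph{The strong perfect-graph conjecture is true for $K_{1,3}$-free graphs},
J.~Combin.\ Theory Ser.~B 21 (1976), 212--223.

\bibitem{Sch08}
U.~Schauz,
\emph{Algebraically solvable problems: describing polynomials as equivalent to explicit solutions},
Electron.\ J.\ Combin.\ 15 (2008), R10.

\bibitem{Sch09}
U.~Schauz,
\emph{Mr.\ Paint and Mrs.\ Correct},
Electron.\ J.\ Combin.\ 16 (2009), R77.

\bibitem{Sch10}
U.~Schauz,
\emph{Flexible color lists in Alon and Tarsi's theorem, and time scheduling with unreliable participants},
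Electron.\ J.\ Combin.\ 17 (2010), R13.

\bibitem{Sik26}
W.~Sikora,
\emph{An Alon--Tarsi analogue of Ohba's theorem},
arXiv:2611.37757, 2026.

\bibitem{SY09}
N.~Sun and Z.~Yang,
\emph{A double-track adjustment process for discrete markets with substitutes and complements},
Econometrica 77 (2009), 933--952.

\bibitem{Viz76}
V.~G.~Vizing,
\emph{Coloring the vertices of a graph in prescribed colors} (Russian),
Diskret.\ Analiz 29 (1976), 3--10.

\bibitem{Zhu09}
X.~Zhu,
\emph{On-line list colouring of graphs},
Electron.\ J.\ Combin.\ 16 (2009), R127.

\end{thebibliography}
\end{document}
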